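\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Disjoint extremal subsets in non-negative curvature]{An exponential bound for disjoint extremal subsets in non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$-dimensional Alexandrov space of non-negative curvature has at most $C^n$ pairwise disjoint extremal subsets, where $C$ is an absolute constant. This order of growth is optimal. It follows that an isometric action of cohomogeneity $k$ on a non-negatively curved manifold has at most $C^k$ fixed point components, and that an $n$-dimensional crystallographic group has at most $C^n$ conjugacy classes of maximal finite subgroups.
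\end{abstract}

\maketitle

\section{Introduction and main results}

A lower curvature bound limits how many very singular orbits an isometric action can have, and many classification theorems begin by making this precise. For a torus action of cohomogeneity two on a closed, simply connected, non-negatively curved manifold of dimension at least four, Galaz-Garcia and Searle \cite{GGS} played the right angles at the corners of the orbit space against Toponogov's theorem and found that there are at most four corners. Similar counts govern circle actions on $4$-manifolds \cite{HK,GW,HS}.

In higher dimensions the role of the corners is taken by the \emph{extremal subsets} of Perelman and Petrunin \cite{PP}. These are the closed subsets of an Alexandrov space that no gradient flow of a semiconcave function can leave. The faces of a cube are examples, as are the images of fixed point sets in an orbit space. Perelman proved that a compact, non-negatively curved Alexandrov $n$-space has at most $2^n$ extremal \emph{points}, by a volume argument going back to Danzer and Gr\"unbaum \cite{DG}. A proof can be found in Lebedeva's paper \cite{L}, which classifies the spaces attaining this bound. The argument does not extend to subsets of positive dimension, and this leaves the following problem.

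\begin{problem}
How fast does the largest possible number of pairwise disjoint extremal subsets of a non-negatively curved Alexandrov $n$-space grow with $n$?
\end{problem}

The problem is already of interest for flat orbifolds $\R^n/\Gamma$, where it concerns the number of conjugacy classes of maximal finite subgroups of a crystallographic group $\Gamma$. Petrunin \cite{P2} asked whether this number is at most $2^n$.

Fujioka \cite{F} bounded the number of extremal subsets in terms of the dimension, the diameter and a lower curvature bound, without giving a rate of growth. For the fixed point components of a torus or of a group of prime order, one can instead combine Smith theory with Gromov's Betti number theorem \cite{G}, as Wiemeler does in \cite{Wie}. However, the published bounds in that theorem grow faster than any exponential (see \cite{A,Wil}). To our knowledge, no exponential bound was known in any of these settings. Our first main result, proved in section~\ref{S:A}, provides one.

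\begin{thma}
There is an absolute constant $C$ with the following property. Let $X$ be an $n$-dimensional Alexandrov space containing $N$ pairwise disjoint, non-empty extremal subsets.
\begin{itemize}
\item[(1)] If $X$ has non-negative curvature, then $N\leq C^n$.
\item[(2)] If $n\geq 2$ and $X$ has curvature at least $-1$ and diameter at most $D$, then $N\leq C^ne^{(n-1)D}$.
\end{itemize}
\end{thma}

Since the $n$-cube has $2^n$ vertices, the growth in the Problem is exactly exponential. In section~\ref{S:B} we apply Theorem~A to orbit spaces and obtain our second main result. Here $C$ is the constant of Theorem~A, and the \emph{cohomogeneity} of an action is the dimension of its orbit space.

\begin{thmb}
Let $G$ be a closed group of isometries of a complete, connected Riemannian manifold with non-negative sectional curvature, acting with cohomogeneity $k$.
\begin{itemize}
\item[(1)] The fixed point set of $G$ has at most $C^k$ components.
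\item[(2)] There are at most $C^k$ conjugacy classes of maximal isotropy groups.
\end{itemize}
In particular, an $n$-dimensional crystallographic group has at most $C^n$ conjugacy classes of maximal finite subgroups.
\end{thmb}

These bounds involve neither the group nor the dimension of the manifold. Their order is again optimal: the standard $T^k$-action on $(S^2)^k$ has $2^k$ fixed points, and the group generated by the reflections in the facets of an $n$-cube has $2^n$ classes of maximal finite subgroups.

We stress that we determine the order of growth and not the best base. Our constant is effective but very large, and Petrunin's question whether $2^n$ is the exact bound remains open.

As in \cite{GGS}, the proof turns right angles at the singular set into lower bounds for other angles, and then shows that there is not enough room for all of these. Here the angles are based at a single point and lie between directions to extremal subsets at very different distances. That critical points at very different distances subtend almost right or obtuse angles is an observation of Gromov \cite{G}. In place of an angle sum, we measure the available room by a Gaussian average, using Sudakov's inequality.

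The main difficulty is that the relevant point of an extremal subset depends on the base point, and the base point has to move each time we pass to a smaller scale. We control this motion by a variational choice in the spirit of Ekeland's principle \cite{E}. The competitors in this choice come from gradient flows, used as Lipschitz maps in the manner of Kapovitch, Petrunin and Tuschmann \cite{KPT}.

\section{Proof of Theorem~A}
\label{S:A}

Both parts of Theorem~A follow from a local statement, in which disjointness is not assumed.

\begin{proposition}\label{P:local}
There is an absolute constant $C_0$ with the following property. Let $X$ be an $n$-dimensional Alexandrov space with curvature at least $-1$, let $p\in X$, and let $\cF$ be a finite, non-empty family of extremal subsets with $\dist(p,E)\leq 1/10$ for all $E\in\cF$. Then some point of $X$ lies in at least $C_0^{-n}|\cF|$ members of $\cF$.
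\end{proposition}

We prove the proposition in subsections~\ref{SS:descent} and \ref{SS:count}, after preparing the tools in subsections~\ref{SS:extremal} and \ref{SS:gauss}. Theorem~A is deduced in subsection~\ref{SS:end}.

\subsection{Extremal subsets and gradient flows}
\label{SS:extremal}

Our references are \cite{BGP} and \cite{P1}. Alexandrov spaces are complete and finite-dimensional, so closed balls are compact. They may have boundary. We write $|xy|$ for the distance. A point of an $n$-dimensional space is \emph{regular} if its tangent cone is isometric to $\R^n$, and regular points are dense.

A locally Lipschitz function $f$ is \emph{$\lambda$-concave} if $f(\gamma(t))-\lambda t^2/2$ is concave for every unit speed geodesic $\gamma$. If the space has boundary, this is required of the pull-back of $f$ to the double. A closed subset $E$ is \emph{extremal} if, whenever $x\notin E$ and the restriction of $\dist(x,\cdot)$ to $E$ has a local minimum at $q$, all directional derivatives of $\dist(x,\cdot)$ at $q$ are non-positive. In other words, every direction at $q$ makes an angle of at most $\pi/2$ with some shortest path to $x$.

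\begin{theorem}[Perelman and Petrunin; see {\cite[Sections 1.3, 2.1, 2.2 and 4.1]{P1}}]\label{T:flow}
Let $f$ be a Lipschitz, $\lambda$-concave function on an Alexandrov space $X$. At each point, $f$ has a gradient $\nabla f$, which satisfies $df(\xi)\leq\langle\nabla f,\xi\rangle$ for all directions $\xi$. There is a flow $\Phi^t\colon X\to X$, $t\geq 0$, whose trajectories have right derivative $\nabla f$, and the following hold:
\begin{itemize}
\item[(1)] $f$ is non-decreasing along trajectories;
\item[(2)] $\Phi^t$ is $e^{\lambda t}$-Lipschitz;
\item[(3)] $\Phi^t(E)\subset E$ for every extremal subset $E$.
\end{itemize}
\end{theorem}

From now on $X$ has curvature at least $-1$. For $y\in X$, put
\[
\rho_y(x)=\min\{|xy|^2,1\}.
\]
This function is $2$-Lipschitz. By Toponogov's theorem, the second derivative of the squared distance from $y$ along a unit speed geodesic is at most $2d\coth d$ where the distance equals $d$. Since $2\coth 1<3$, the function $\rho_y$ is $3$-concave. This remains true in the presence of boundary, because the pull-back of $\rho_y$ to the double is the minimum of two functions of the same kind. We define
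\[
\Lambda(x,z)=\sup_{y\in X}\bigl(\rho_y(x)-\rho_y(z)\bigr).
\]
Thus $\Lambda(x,z)$ is small when moving from $x$ to $z$ brings us appreciably closer to no point of $X$. The function $\Lambda$ is continuous and vanishes on the diagonal, but it need not be symmetric. It satisfies
\begin{equation}\label{E:Lambda}
\Lambda(x,z)\leq\Lambda(x,w)+\Lambda(w,z),
\qquad
\Lambda(x,z)\geq\min\{|xz|^2,1\},
\end{equation}
where the second inequality comes from taking $y=z$. In particular, $|xz|^2\leq\Lambda(x,z)$ whenever $\Lambda(x,z)<1$. We use these facts without further mention.

In Euclidean space, $\Lambda(x,z)$ is of order $|xz|$ for nearby points. If $z$ is a right-angled corner, it is only of order $|xz|^2$. The next lemma is the form of this right-angle property that we need. It is the only place in the proof where extremality enters.

\begin{lemma}\label{L:push}
For any $x,o\in X$ there is a point $o'\in X$ such that
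\[
\Lambda(x,o')\leq 3|xo|^2
\]
and $\dist(o',E)\leq 2\dist(o,E)$ for every non-empty extremal subset $E$.
\end{lemma}

\begin{proof}
The function
\[
f=-\Lambda(x,\cdot)=\inf_{y\in X}\bigl(\rho_y(\cdot)-\rho_y(x)\bigr)
\]
is $2$-Lipschitz and $3$-concave, and attains its maximum value $0$ at $x$. Let $\Phi^t$ be its gradient flow and put $\alpha(t)=\Phi^t(o)$. Define $T$ by $e^{3T}=2$ and let $o'=\alpha(T)$. The claim on extremal subsets follows from (2) and (3) of Theorem~\ref{T:flow}.

Put $\ell(t)=|x\alpha(t)|$. If $\ell(t)=0$ for some $t\leq T$, then $f(o')=0$ by (1) of Theorem~\ref{T:flow}, and we are done. Otherwise, let $\xi$ be the direction at $\alpha(t)$ of a shortest path to $x$. Concavity along this path gives
\[
0=f(x)\leq f(\alpha(t))+\ell\,\langle\nabla f,\xi\rangle+\tfrac32\ell^2 ,
\]
and the first variation inequality gives $\ell'\leq-\langle\nabla f,\xi\rangle$. Therefore, for almost all $t\leq T$,
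\[
(\ell^2)'\leq 3\ell^2+2f(\alpha(t))\leq 3\ell^2-2\Lambda(x,o').
\]
Multiplying by $e^{-3t}$ and integrating over $[0,T]$, we obtain $\tfrac13\Lambda(x,o')\leq\ell(0)^2$.
\end{proof}

\subsection{Almost obtuse families of vectors}
\label{SS:gauss}

We recall Sudakov's inequality (see \cite[Theorem 3.18]{LT}). There is an absolute constant $c>0$ such that, if $g$ is a standard Gaussian vector in $\R^n$ and $V\subset\R^n$ is a finite, non-empty set whose points are at mutual distance at least $\varepsilon$, then
\[
\mathbb{E}\max_{v\in V}\langle g,v\rangle\geq c\,\varepsilon\sqrt{\log|V|}.
\]
The following lemma replaces the angle sum of a polygon. Its bound does not depend on the number of sets.

\begin{lemma}\label{L:gauss}
Let $V_0,\dots,V_{J-1}$ be finite, non-empty subsets of the closed unit ball of $\R^n$. Suppose that the points of each $V_j$ are at mutual distance at least $\varepsilon$, and that
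\[
\langle v,w\rangle\leq 2\cdot 5^{-|i-j|}\qquad\text{for all } v\in V_i,\ w\in V_j,\ i\neq j.
\]
Then $\sum_j\log|V_j|\leq 2n/(c\varepsilon)^2$.
\end{lemma}

\begin{proof}
Given $g\in\R^n$, let $v_j$ maximize $\langle g,\cdot\rangle$ on $V_j$. Put $t_j=\max\{\langle g,v_j\rangle,0\}$ and $z=\sum_j t_jv_j$. Since $0\leq t_it_j\leq (t_i^2+t_j^2)/2$ and $\sum_{k\neq 0}2\cdot 5^{-|k|}=1$, we have
\[
\|z\|^2\leq\sum_j t_j^2+\sum_{i\neq j}2\cdot5^{-|i-j|}\,t_it_j\leq 2\sum_j t_j^2 .
\]
On the other hand, $\sum_j t_j^2=\langle g,z\rangle\leq\|g\|\,\|z\|$. Hence $\sum_j t_j^2\leq 2\|g\|^2$. Taking $g$ to be Gaussian, we conclude that
\[
c^2\varepsilon^2\sum_j\log|V_j|\leq\sum_j(\mathbb{E}\,t_j)^2\leq\mathbb{E}\sum_j t_j^2\leq 2n.
\qedhere
\]
\end{proof}

\subsection{Choice of base points}
\label{SS:descent}

Let $p$ and $\cF$ be as in Proposition~\ref{P:local}. We fix the absolute constants
\[
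\theta=\frac1{100},\qquad \tau=\frac1{2000},\qquad S=\tau^{-2},\qquad \delta=2^{-S}\tau,
\]
and the scales $r_j=\tau^j/10$, $j\geq 0$. Given finite, non-empty sets $Y_0,\dots,Y_{j-1}\subset X$, we put
\[
\varphi_i=\frac1{|Y_i|}\sum_{y\in Y_i}\rho_y,
\qquad
F_j=\sum_{i<j}\theta^{\,j-i}\varphi_i .
\]
Thus $F_0=0$ and $F_{j+1}=\theta(F_j+\varphi_j)$. The weights $\theta^{\,j-i}$ add up to less than $1$, so
\begin{equation}\label{E:F}
0\leq F_j\leq 1,\qquad F_j(x)-F_j(z)\leq\Lambda(x,z)\quad\text{for all } x,z\in X.
\end{equation}

In the next lemma, $Y_j$ records the positions of the surviving extremal subsets at scale $r_j$. The essential property is (5). It says that a move from $x_j$ with small $\Lambda$ cannot, on average, lead much \emph{farther} from the points recorded at earlier scales.

\begin{lemma}\label{L:descent}
There are families $\cF=\cF_0\supset\cF_1\supset\cdots$, points $x_j\in X$ and finite, non-empty sets $Y_j\subset X$ such that the following hold for all $j\geq 0$:
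\begin{itemize}
\item[(1)] $|\cF_{j+1}|\geq|\cF_j|/|Y_j|$;
\item[(2)] the points of $Y_j$ are at mutual distance greater than $\delta r_j$, and $\Lambda(x_j,y)\leq 3r_j^2$ for all $y\in Y_j$;
\item[(3)] $\Lambda(x_j,x_{j+1})\leq 4r_j^2$;
\item[(4)] $\dist(x_j,E)\leq r_j$ for all $E\in\cF_j$;
\item[(5)] $F_j(z)-F_j(x_j)\leq 7\Lambda(x_j,z)+r_j^2$ for all $z\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
With $x_0=p$, properties (4) and (5) hold for $j=0$. Suppose that $\cF_j$, $x_j$ and $Y_0,\dots,Y_{j-1}$ have been chosen and satisfy (4) and (5).

\smallskip
\emph{Step 1: the set $Y_j$ and the family $\cF_{j+1}$.}
For $E\in\cF_j$, apply Lemma~\ref{L:push} with $x=x_j$ and with $o$ a point of $E$ nearest to $x_j$. This gives a point $q_E\in E$ with $\Lambda(x_j,q_E)\leq 3r_j^2$. Let $Y_j$ be a maximal subset of $\{q_E:E\in\cF_j\}$ whose points are at mutual distance greater than $\delta r_j$. Then (2) holds. Every $q_E$ lies within distance $\delta r_j$ of $Y_j$, so there is a point $q\in Y_j$ for which
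\[
\cF_{j+1}=\{E\in\cF_j:|qq_E|\leq\delta r_j\}
\]
satisfies (1).

\smallskip
\emph{Step 2: the point $x_{j+1}$.}
Let $z\in X$. By (5), \eqref{E:F} and the bound $\Lambda(x_j,q)\leq 3r_j^2$,
\[
F_j(z)-F_j(q)\leq 7\Lambda(x_j,z)+r_j^2+\Lambda(x_j,q)\leq 7\Lambda(q,z)+25r_j^2 .
\]
All points of $Y_j$ lie within distance $\sqrt3\,r_j$ of $x_j$. So every $y\in Y_j$ satisfies $|qy|^2\leq 12r_j^2$, and
\[
\rho_y(z)-\rho_y(q)\leq\rho_y(z)\leq 2\min\{|qz|^2,1\}+2|qy|^2\leq 2\Lambda(q,z)+24r_j^2 .
\]
Combining the two estimates, we get
\[
F_{j+1}(z)-F_{j+1}(q)\leq\theta\bigl(9\Lambda(q,z)+49r_j^2\bigr)\leq\tfrac12\bigl(\Lambda(q,z)+r_j^2\bigr).
\]
Hence the continuous function
\[
\Psi(z)=F_{j+1}(z)-F_{j+1}(q)-\Lambda(q,z)
\]
satisfies
\begin{equation}\label{E:Psi}
\Psi(q)=0,\qquad \Psi(z)\leq\tfrac12\bigl(r_j^2-\Lambda(q,z)\bigr).
\end{equation}
In particular, the set $\{\Psi\geq0\}$ lies within distance $r_j$ of $q$ and is compact.

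Consider the increasing sequence of closed sets
\[
W_s=\{z\in X:\dist(z,E)\leq 2^s\delta r_j\text{ for all }E\in\cF_{j+1}\},\qquad s=0,1,\dots,S.
\]
Each of them contains $q$. By \eqref{E:Psi}, the function $\Psi$ attains a maximum $m_s$ on $W_s$, and
\[
0\leq m_0\leq m_1\leq\dots\leq m_S\leq r_j^2 .
\]
We may therefore fix an index $s<S$ such that
\begin{equation}\label{E:gap}
m_{s+1}-m_s\leq r_j^2/S=r_{j+1}^2 .
\end{equation}
Let $x_{j+1}$ be a point of $W_s$ with $\Psi(x_{j+1})=m_s$. Since $m_s\geq 0$, inequality \eqref{E:Psi} gives $\Lambda(q,x_{j+1})\leq r_j^2$, and (3) follows. Since $2^S\delta r_j=r_{j+1}$, property (4) holds for $j+1$.

\smallskip
\emph{Step 3: property (5) for $j+1$.}
Let $z\in X$ and put $a=\Lambda(x_{j+1},z)$. If $a\geq 1$, the claim follows from $0\leq F_{j+1}\leq 1$. Assume then that $a<1$, so that $|x_{j+1}z|^2\leq a$. Apply Lemma~\ref{L:push} with $x=z$ and $o=x_{j+1}$. Because $x_{j+1}\in W_s$, we obtain a point $z'\in W_{s+1}$ with $\Lambda(z,z')\leq 3a$.

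By \eqref{E:gap}, we have $\Psi(z')\leq\Psi(x_{j+1})+r_{j+1}^2$. Therefore
\begin{align*}
F_{j+1}(z')-F_{j+1}(x_{j+1})
&\leq\Lambda(q,z')-\Lambda(q,x_{j+1})+r_{j+1}^2\\
&\leq\Lambda(x_{j+1},z)+\Lambda(z,z')+r_{j+1}^2\\
&\leq 4a+r_{j+1}^2 .
\end{align*}
By \eqref{E:F}, we also have $F_{j+1}(z)-F_{j+1}(z')\leq 3a$. The sum of the last two estimates is (5).
\end{proof}

\subsection{The angle count}
\label{SS:count}

We now view all the sets $Y_j$ of Lemma~\ref{L:descent} from one point.

\begin{lemma}\label{L:count}
There is an absolute constant $C_0$ such that $\prod_{j<J}|Y_j|\leq C_0^n$ for every $J\geq 1$.
\end{lemma}

\begin{proof}
Throughout the proof, (2), (3) and (5) refer to Lemma~\ref{L:descent}, and the indices $i$ and $j$ are less than $J$. By (3),
\[
\Lambda(x_j,x_J)\leq\frac{4r_j^2}{1-\tau^2}<5r_j^2 .
\]
Choose a regular point $x$ so close to $x_J$ that
\begin{equation}\label{E:x}
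\Lambda(x_j,x)\leq 5r_j^2\qquad\text{for all } j<J.
\end{equation}
By (2), every $y\in Y_j$ satisfies $|xy|\leq(\sqrt5+\sqrt3)r_j\leq 4r_j<1$.

\smallskip
\emph{Step 1: discarding at most a third of each $Y_i$.}
For $y\in X$, put
\[
\Delta_j(y)=\rho_y(x)-\rho_y(x_j)+5r_j^2 .
\]
By \eqref{E:x}, we have $\Delta_j\geq 0$. By (5) and \eqref{E:x},
\[
\sum_{i<j}\frac{\theta^{\,j-i}}{|Y_i|}\sum_{y\in Y_i}\Delta_j(y)\leq F_j(x)-F_j(x_j)+5r_j^2\leq 41r_j^2 .
\]
So for $i<j$ the mean of $\Delta_j$ over $Y_i$ is at most $41\cdot100^{\,j-i}r_j^2$. By Markov's inequality, the estimate
\begin{equation}\label{E:good}
\Delta_j(y)\leq 41\cdot 400^{\,j-i}r_j^2
\end{equation}
fails for at most a fraction $4^{-(j-i)}$ of the points $y\in Y_i$. Let $Y_i'$ be the set of those $y\in Y_i$ that satisfy \eqref{E:good} for all $j>i$. Then $|Y_i'|\geq\frac23|Y_i|$. In particular, $Y_i'$ is non-empty, and it has at least two points if $Y_i$ does. It follows that
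\begin{equation}\label{E:square}
|Y_i|\leq|Y_i'|^2 .
\end{equation}

\smallskip
\emph{Step 2: the angles at $x$.}
Identify the tangent cone at $x$ with $\R^n$. For each point $y$ of one of the sets $Y_j'$, choose a shortest path from $x$ to $y$, and let $u_y\in\R^n$ be the vector of length $|xy|$ tangent to it. The sets
\[
V_j=\{u_y/(4r_j):y\in Y_j'\}
\]
lie in the closed unit ball.

The exponential map of hyperbolic space is $2$-Lipschitz on the unit ball. So Toponogov's hinge comparison gives $|yy'|\leq 2\|u_y-u_{y'}\|$. Together with (2), this shows that $|V_j|=|Y_j'|$ and that the points of $V_j$ are at mutual distance at least $\delta/8$.

Now let $i<j$, $y\in Y_i'$ and $w\in Y_j'$. The first variation inequality and the $3$-concavity of $\rho_y$ along the chosen path from $x$ to $w$ give
\[
\rho_y(w)\leq\rho_y(x)-2\langle u_y,u_w\rangle+\tfrac32|xw|^2 .
\]
Here $\frac32|xw|^2\leq 24r_j^2$, while $\rho_y(w)\geq\rho_y(x_j)-3r_j^2$ by (2). Using \eqref{E:good}, we find
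\[
2\langle u_y,u_w\rangle\leq\rho_y(x)-\rho_y(x_j)+27r_j^2=\Delta_j(y)+22r_j^2\leq 42\cdot400^{\,j-i}r_j^2 .
\]
Since $r_j/r_i=2000^{-(j-i)}$, we conclude that
\[
\Bigl\langle\frac{u_y}{4r_i},\frac{u_w}{4r_j}\Bigr\rangle\leq\frac{21}{16}\cdot 5^{-(j-i)}\leq 2\cdot5^{-(j-i)} .
\]

Thus Lemma~\ref{L:gauss} applies with $\varepsilon=\delta/8$. By \eqref{E:square},
\[
\sum_{j<J}\log|Y_j|\leq 2\sum_{j<J}\log|V_j|\leq\frac{256\,n}{c^2\delta^2},
\]
and we may take $C_0=\exp\bigl(256/(c\delta)^2\bigr)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:local}]
By (3) of Lemma~\ref{L:descent}, we have $|x_jx_{j+1}|\leq 2r_j$, so the points $x_j$ converge to a point $x_\infty$. The finite families $\cF_j$ decrease, so there is an index $J\geq 1$ with $\cF_j=\cF_J$ for all $j\geq J$. The members of $\cF_J$ are closed, so they all contain $x_\infty$ by (4) of Lemma~\ref{L:descent}. Finally, (1) of Lemma~\ref{L:descent} and Lemma~\ref{L:count} give $|\cF_J|\geq C_0^{-n}|\cF|$.
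\end{proof}

\subsection{Conclusion of the proof}
\label{SS:end}

By Proposition~\ref{P:local}, a closed ball of radius $1/10$ in an $n$-dimensional space of curvature at least $-1$ meets at most $C_0^n$ pairwise disjoint extremal subsets.

Suppose that $X$ has non-negative curvature. Any finite family of non-empty subsets meets a common ball. After rescaling, this ball has radius $1/10$ and the curvature is still non-negative. Hence $N\leq C_0^n$.

Suppose now that $X$ is as in (2) of Theorem~A. If $D\leq 1/10$, a single ball suffices, so assume that $D>1/10$. Put $v(r)=\int_0^r\sinh^{n-1}t\,dt$. By the Bishop--Gromov inequality \cite{BGP}, a maximal set of points at mutual distance greater than $1/10$ has at most $v(D)/v(1/20)$ elements. For $n\geq 2$ we have $v(D)\leq e^{(n-1)D}$ and $v(1/20)\geq 20^{-n}/n\geq 40^{-n}$. Thus $X$ is covered by at most $40^ne^{(n-1)D}$ closed balls of radius $1/10$. Both parts of Theorem~A now follow with $C=40C_0$.
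\qed

\section{Proof of Theorem~B}
\label{S:B}

Let $M$ be the manifold on which $G$ acts. The action is proper, and the orbit space $M^*=M/G$ is a $k$-dimensional Alexandrov space of non-negative curvature \cite{BGP}. We write $A^*$ for the image in $M^*$ of a subset $A\subset M$. The theorem is trivial for $k=0$, so we assume that $k\geq 1$.

The following lemma is due to Perelman and Petrunin \cite{PP} when $G$ is compact. We include the short proof, since we also need it for discrete groups.

\begin{lemma}\label{L:fix}
Let $H\subset G$ be a compact subgroup. Then $\Fix(M,H)^*$ is an extremal subset of $M^*$. If $A$ is a component of $\Fix(M,G)$, then $A^*$ is extremal as well.
\end{lemma}

\begin{proof}
In the first case, put $A=\Fix(M,H)$. The set $A^*$ consists of the orbits whose isotropy groups contain a conjugate of $H$, and it is closed by the slice theorem. In the second case, put $H=G$. This group is compact because it fixes a point, and $A^*$ is closed because $A$ is closed and invariant.

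Let $O$ be an orbit not in $A^*$, and suppose that the distance from $O$, restricted to $A^*$, has a local minimum at the image of a point $q\in A$. Then the restriction of $\dist(O,\cdot)$ to $A$ has a local minimum at $q$. Let $v\in T_qM$ be the initial unit vector of a shortest geodesic from $q$ to $O$. By the first variation formula, $v$ is orthogonal to $T_qA$, which is the space of vectors fixed by $H$. Hence the average of $hv$ over $h\in H$ vanishes.

Given $w\in T_qM$, there is therefore an element $h\in H$ with $\langle hv,w\rangle\geq 0$. The vector $hv$ is also the initial vector of a shortest geodesic to $O$, so the derivative of $\dist(O,\cdot)$ in the direction $w$ is non-positive. Every direction of $M^*$ at the image of $q$ comes from such a vector $w$, so $A^*$ is extremal.
\end{proof}

Distinct components of $\Fix(M,G)$ have disjoint images in $M^*$. Thus (1) of Theorem~B follows from Lemma~\ref{L:fix} and (1) of Theorem~A.

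Next, let $H$ and $H'$ be maximal isotropy groups. If $\Fix(M,H)^*$ meets $\Fix(M,H')^*$, then some isotropy group contains both $H$ and a conjugate of $H'$. By maximality, $H$ and $H'$ are conjugate. Distinct conjugacy classes therefore give disjoint, non-empty extremal subsets of $M^*$, and (2) follows in the same way.

Finally, a crystallographic group acts on $\R^n$ with cohomogeneity $n$ and with finite isotropy groups. Each of its finite subgroups fixes the center of mass of any one of its orbits. Hence the maximal finite subgroups are exactly the maximal isotropy groups, and the last assertion is a special case of (2).
\qed

\end{document}
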